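\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=620pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathrm D}
\newcommand{\uu}{\mathfrak u}
\newcommand{\Ferm}{\mathcal F\mathrm{erm}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\spn}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

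\begin{document}

\title[Cartesian differential categories as categories of smooth maps]
{Cartesian differential categories\\as categories of smooth maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that every small real-linear cartesian differential
  category is equivalent to a \emph{full} subcategory of the category
  of Fermat modules. These are the sheaves of modules on Euclidean
  spaces which satisfy Hadamard's lemma. The maps between them are all
  the smooth maps, and the derivative of a map is the value at $t=0$
  of its difference quotient. Every abstract differential operator
  over the reals is therefore an instance of the ordinary directional
  derivative. It follows that the axioms of Blute, Cockett and Seely
  are complete for this calculus, for arbitrary first-order statements
  about maps as well as for equations. The real case of the embedding
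  theorem of Garner and Lemay is another consequence.

  We also show that sheaves cannot be traded for spaces with enough
  points. Some cartesian differential categories have no faithful
  realisation in diffeological vector spaces, and the implications
  between equations which are valid for Euclidean, Banach or
  convenient vector spaces form a $\Pi^1_1$-hard set, and so admit no
  effective axiomatisation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

There are two ways of saying what a derivative is. The first is
axiomatic: one lists the rules that differentiation should obey, and
calls any operator obeying them a derivative. In category theory this
leads to the \emph{cartesian differential categories} of Blute,
Cockett and Seely~\cite{BCS}, whose instances include the models of
the differential $\lambda$-calculus~\cite{ER}, abelian functor
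calculus~\cite{BJORT}, and the Fa\`a di Bruno construction~\cite{CS}.
The second way is analytic: one forms the difference quotient
\begin{equation}\label{eq:quotient}
  \frac{f(x+tv)-f(x)}{t}\ ,
\end{equation}
extends it smoothly across $t=0$, and takes its value there. On this
account the derivative is determined by the map, and the rules are
theorems.

The axioms were abstracted from the analytic theory, but appear to be
far more permissive. They make no mention of a real parameter $t$.
They allow a non-constant map to have zero derivative, and in a Fa\`a
di Bruno category the higher derivatives of a map are data which may
be chosen at will. It is thus a basic question how far the axiomatic
theory really extends beyond the analytic one. Our main result, which
we call the \emph{realisation theorem}, says that over the real
numbers it does not extend beyond it at all, so long as the analytic
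theory is developed for sheaves.

Two lines of earlier work bear on this question. One consists of
embedding theorems. Garner and Lemay~\cite{GL} prove that each small
cartesian differential category $\A$ embeds fully into the co-Kleisli
category of a monoidal differential modality, and Garner~\cite{Garner}
proves a related result for tangent categories. These compare one
axiomatic structure with another. The target in~\cite{GL} is a
category of presheaves on $\A$ itself, and its differential operator
comes from a modality to which differentiation has been freely
adjoined~\cite{GL2}. The other line consists of completeness theorems.
Plotkin~\cite{Plotkin} asks whether, and in what sense, the
categorical axioms for differentiation are complete, and proves that
an allied system of rules for partial derivatives yields all the
\emph{equations} which hold for smooth real functions. This does not
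cover reasoning from hypotheses, such as that a map is invertible,
idempotent, or the solution of a differential equation.

To state our results we must say in which spaces the
quotient~\eqref{eq:quotient} is formed. A \emph{smooth set} is a sheaf
on the site of open subsets of Euclidean spaces, and a map of such
sheaves is called a \emph{smooth map}. Manifolds, convenient vector
spaces~\cite{KM} and diffeological spaces~\cite{BH} all form full
subcategories of smooth sets. By a \emph{Fermat module} we mean a
module over the real line in smooth sets which satisfies Hadamard's
lemma: each smooth family $c(u,t)$ of its elements is uniquely of the
form $c(u,0)+t\,c'(u,t)$. This is just the condition
that~\eqref{eq:quotient} should make sense at $t=0$. The idea of
basing calculus on it is taken from the Fermat theories of Dubuc and
Kock~\cite{DK} and from Bertram, Gl\"ockner and Neeb~\cite{BGN}; see
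also~\cite{Stacey}. Fermat modules and all smooth maps between them,
with the derivative given by~\eqref{eq:quotient}, form a cartesian
differential category $\Ferm$.

\begin{Thm*}
  Every small $\R$-linear cartesian differential category has a fully
  faithful, structure-preserving functor into $\Ferm$.
\end{Thm*}

So, up to equivalence, a small $\R$-linear cartesian differential
category is nothing more than a set of Fermat modules closed under
finite products. Its maps, and their derivatives, are supplied by
analysis. The hypothesis of $\R$-linearity is clearly necessary. Since
the embedding is full, we obtain a strong answer to Plotkin's
question: a first-order statement about maps and their derivatives
holds in $\Ferm$ just when it follows from the axioms. Moreover,
$\Ferm$ is the co-Kleisli category of a monoidal differential
modality, so that the real case of the embedding theorem of~\cite{GL}
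is a corollary.

One might hope for the same result with more classical spaces in place
of sheaves. We show that diffeological vector spaces already fail,
even if one asks only for a faithful functor. For topological vector
spaces, our second main result shows that the failure cannot be
repaired by adding axioms.

\begin{Thm*}
  The implications between equations which hold for smooth maps of
  Euclidean spaces form a $\Pi^1_1$-hard set, and so have no
  recursively enumerable axiomatisation. The same is true for Banach,
  Fr\'echet and convenient vector spaces.
\end{Thm*}

The difficulty in the realisation theorem lies in fullness. Taylor's
formula lets $\A$ act on formal power series, and from this it is not
hard to get a faithful functor $\Omega\colon\A\to\Ferm$. But there are
in general far more smooth maps $\Omega_X\to\Omega_Y$ than maps
$X\to Y$. We therefore pass to submodules $V_X\subseteq\Omega_X$,
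generated by families of two kinds. A \emph{probe} is as free as
possible, except that a dense set of its slices are copies of some
given family $x$. A \emph{ladder} is a two-parameter family whose
slices are restrictions of probes to generic curves. A smooth map
$\phi\colon V_X\to V_Y$ has to send a ladder to something given
locally by a single finite expression. We arrange that this can happen
only if, on an open part of some probe, $\phi$ agrees with a map $f$
of $\A$; and then $\phi(x)=f(x)$ by density. The ladders are chosen by
a prediction argument with almost disjoint sets, in the manner of
Shelah's black box as used by Corner and G\"obel~\cite{CG} to realise
algebras as endomorphism algebras. The axiom of choice is used freely,
but no further set-theoretic hypothesis is needed.

The paper is arranged as follows. Section~\ref{sec:calculus} sets up
calculus on Fermat modules, and Section~\ref{sec:taylor} constructs
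$\Omega$. In Section~\ref{sec:diagonal} we choose the generic curves
and the shapes of the ladders. Section~\ref{sec:construct} uses these
to define $V$, and Section~\ref{sec:main} proves the realisation
theorem. Section~\ref{sec:points} contains the negative results.

\section{Differential calculus on smooth sets}
\label{sec:calculus}

Here we fix our conventions on cartesian differential categories, and
describe the example into which all the others will be embedded.

\subsection{Cartesian differential categories}

We follow~\cite[\S2]{GL}, always with scalars $\R$.

\begin{Defn}\label{def:cdc}
  A \emph{cartesian differential category} is a category $\A$ with
  finite products, whose hom-sets are real vector spaces for which
  precomposition by any map and postcomposition by product projections
  are linear, together with operators
  $\D\colon\A(X,Y)\to\A(X\times X,Y)$ satisfying:
  \begin{enumerate}[(i)]
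  \item $\D f$ is linear in $f$;
  \item $\D f(x,v)$ is linear in $v$;
  \item $\D\pi_i(x,v)=\pi_i v$ for product projections $\pi_i$;
  \item $\D(1)(x,v)=v$;
  \item $\D(gf)(x,v)=\D g(fx,\D f(x,v))$;
  \item $\D\D f(x,r,0,v)=\D f(x,v)$;
  \item $\D\D f(x,r,s,0)=\D\D f(x,s,r,0)$.
  \end{enumerate}
  A functor is \emph{structure-preserving} if it preserves finite
  products, is linear on homs, and commutes with $\D$ modulo the
  product comparisons.
\end{Defn}

Repeated differentiation in the first variable gives the higher
derivatives $f^{(k)}\colon X\times X^k\to Y$, which are symmetric in
their last $k$ variables. Identities and projections have
$f^{(k)}=0$ for $k\geqslant2$. We need two formulae from~\cite{CS},
which are also proved in~\cite[\S3]{GL}. Writing $v^k$ for a list of
$k$ copies of $v$, they are
\begin{align}
  (gf)^{(n)}(x;v^n)&=\textstyle\sum
  g^{(k)}\bigl(fx;f^{(|A_1|)}(x;v^{|A_1|}),\dots,
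  f^{(|A_k|)}(x;v^{|A_k|})\bigr)\ ,\label{eq:faa}\\
  (\D f)^{(n)}\bigl((x,y);(v,w)^n\bigr)&=
  f^{(n+1)}(x;v^n,y)+n\,f^{(n)}(x;v^{n-1},w)\ ,\label{eq:Dn}
\end{align}
where the sum is over the partitions $\{A_1,\dots,A_k\}$ of
$\{1,\dots,n\}$.

\subsection{Fermat modules}

A \emph{domain} is an open subset of some $\R^n$, and a \emph{smooth
set} is a sheaf on the category of domains and smooth maps, for the
open cover topology. Elements $c\in E(U)$ of a smooth set $E$ are
called \emph{plots}. We write $c\circ a$ for the restriction of $c$
along $a\colon U'\to U$, and often use variables, as in $c(u,0)$, to
indicate such restrictions. Let $\OO$ be the sheaf of rings
$U\mapsto C^\infty(U)$.

\begin{Defn}\label{def:fermat}
  A \emph{Fermat module} is a sheaf $E$ of $\OO$-modules such that for
  each $c\in E(U\times\R)$ there is a unique
  $\Delta c\in E(U\times\R)$ with
  \[ c(u,t)=c(u,0)+t\,\Delta c(u,t)\ . \]
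  We put $\dot c(u)=\Delta c(u,0)$. The category $\Ferm$ has Fermat
  modules as objects, and as morphisms all maps of the underlying
  smooth sets. The \emph{derivative} of $\phi\colon E\to F$ is the map
  $\D\phi\colon E\times E\to F$ sending $x,v\in E(U)$ to $\dot c$,
  where $c(u,t)=\phi(x(u)+tv(u))$.
\end{Defn}

By uniqueness, $\Delta$ is linear and natural in $U$, so that $\D\phi$
is indeed a smooth map.

\begin{Ex}\label{ex:convenient}
  A convenient vector space $E$ gives a Fermat module
  $C^\infty(\thg,E)$, with
  $\Delta c(u,t)=\int_0^1(\partial_tc)(u,st)\,ds$. A function between
  convenient vector spaces is smooth just when it preserves
  plots~\cite{KM}. So the cartesian differential category of
  convenient vector spaces~\cite{BET}, and with it those of Euclidean,
  Banach and Fr\'echet spaces, is a full subcategory of $\Ferm$, with
  its usual derivative.
\end{Ex}

The proof of the next result adapts that of~\cite{BGN} for topological
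modules.

\begin{Prop}\label{prop:cdc}
  $\Ferm$ is a cartesian differential category, and $\D\phi(x,v)$ is
  $\OO$-linear in $v$.
\end{Prop}

\begin{proof}
  Products and linear structure are pointwise. Axiom (i) is clear, and
  (iii) and (iv) hold because $\D\phi(x,v)=\phi(v)$ for $\OO$-linear
  $\phi$. Suppressing the variable $u$, repeated use of
  Definition~\ref{def:fermat} gives plots $a,b,c$ with
  \[ \phi(x+sv+tw)=\phi(x)+s\,a(s)+t\,b(t)+st\,c(s,t)\ , \]
  where $a(0)=\D\phi(x,v)$ and $b(0)=\D\phi(x,w)$. Substituting
  $s=\lambda(u)t$ shows that
  $\D\phi(x,\lambda v+w)=\lambda a(0)+b(0)$. This is $\OO$-linearity,
  and implies (ii) and (vi). The same expansion shows that
  $\D\D\phi(x,v,w,0)$ and $\D\D\phi(x,w,v,0)$ both equal $c(0,0)$,
  which is (vii).

  For (v), it is enough to show that
  $(\phi c)^{\textstyle\cdot}=\D\phi(c(0),\dot c)$ for any
  $c\in E(U\times\R)$. Write
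  $\phi(c(0)+s\,\Delta c(t))=\phi(c(0))+s\,k(t,s)$, so that
  $k(t,0)=\D\phi(c(0),\Delta c(t))$. Setting $s=t$ gives
  $\Delta(\phi c)(t)=k(t,t)$, and setting $t=0$ gives the claim.
\end{proof}

\subsection{Fermat modules as a co-Kleisli category}

The following result serves only to compare our theorem with that
of~\cite{GL}, whose Section~4 explains the terminology.

\begin{Prop}\label{prop:kleisli}
  $\Ferm$ is the cartesian differential category induced by a monoidal
  differential modality on a symmetric monoidal closed $\R$-linear
  category.
\end{Prop}

\begin{proof}
  Write $\OO[S]$ for the free $\OO$-module on a smooth set $S$, and
  let $w\colon\OO[\R]\to\OO\oplus\OO[\R]$ send the generator $[t]$ to
  $(1,t[t])$. A module $E$ is Fermat just when the map of internal
  homs $[w,E]$ is invertible. Hence the Fermat modules are closed
  under internal homs out of arbitrary modules. They are also the
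  modules orthogonal to the set of maps $\OO[U]\otimes w$, and so are
  reflective~\cite{AR}. By Day's reflection theorem~\cite{Day}, Fermat
  modules and $\OO$-linear maps form a symmetric monoidal closed
  category, and the free functor from smooth sets into it is strong
  monoidal. The resulting comonad $!$ is thus a monoidal coalgebra
  modality~\cite{Benton}, with co-Kleisli category $\Ferm$.

  Let $x\mapsto\spn x$ be the universal smooth map $E\to{!}E$, and
  define $\mathsf d\colon{!}E\otimes E\to{!}E$ by
  $\spn x\otimes v\mapsto\D\spn\thg(x,v)$. The comonoid
  comultiplication, the counit and the comonad comultiplication of $!$
  send $\spn x$ to $\spn x\otimes\spn x$, to $x$ and to
  $\spn{\spn x}$. Differentiating these three identities gives the
  product, linear and chain rules for $\mathsf d$, and axiom (vii)
  gives the interchange rule. Finally, for a linear $f\colon{!}E\to F$
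  we have $f\mathsf d(\spn x\otimes v)=\D(f\spn\thg)(x,v)$, so
  $\mathsf d$ induces the operator $\D$.
\end{proof}

\section{Models and Taylor series}
\label{sec:taylor}

From now until the end of Section~\ref{sec:main}, we fix a small
cartesian differential category $\A$. The goal of this section is a
structure-preserving functor $\Omega\colon\A\to\Ferm$, inside which
our embedding will be found.

\subsection{Models}

We regard $\A$ as a many-sorted algebraic theory, and extend its
scalars.

\begin{Defn}
  Let $B$ be a commutative $\R$-algebra. A \emph{$B$-model} is a
  finite-product-preserving functor $X\mapsto M_X$ from $\A$ to sets,
  with a $B$-module structure on each $M_X$, such that for all
  $m\in M_X$:
  \begin{enumerate}[(i)]
  \item the evaluation map $\A(X,Y)\to M_Y$, $f\mapsto f(m)$, is
    $\R$-linear;
  \item for each $f\in\A(X,Y)$, the map $\D f(m,\thg)\colon M_X\to M_Y$
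    is $B$-linear.
  \end{enumerate}
\end{Defn}

By (ii), product projections act $B$-linearly, and each $f^{(k)}$ is
$B$-linear in its last variable, so by symmetry in each of its last
$k$ variables.

The $B$-models form a many-sorted variety. Its terms are built from
the \emph{operations of $\A$}, that is, the maps
$X_1\times\dots\times X_n\to Y$, which include addition, and from
multiplications by elements of $B$, which we call the \emph{scalars}
of the term. A \emph{$B$-identity} is an equation between terms which
holds in all $B$-models, or equivalently in the free one. We will use
three simple facts.
\begin{enumerate}[(M1)]
\item Applying a homomorphism $B\to B'$ to the scalars of a
  $B$-identity gives a $B'$-identity.
\item A $B$-identity is a $B'$-identity for some finitely generated
  subalgebra $B'\subseteq B$, since its derivation from the axioms
  mentions only finitely many scalars.
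\item A term with real scalars acts in every model as a single
  operation of $\A$. If $f(y)=f'(y)$ is an $\R$-identity then $f=f'$,
  since each representable $\A(X,\thg)$ is an $\R$-model.
\end{enumerate}

The next lemma is the Fa\`a di Bruno construction of~\cite{CS} in the
guise of generating functions.

\begin{Lemma}\label{lem:taylor}
  Let $M$ be a $B$-model and $h=(h_1,\dots,h_n)$. The modules
  $M_X[[h]]$ form a $B[[h]]$-model under
  \[ f(m+\eta)=\sum_{k\geqslant0}\tfrac1{k!}f^{(k)}(m;\eta^k)\ , \]
  where $m\in M_X$, the series $\eta$ has no constant term, and
  $f^{(k)}(m;\thg)$ is extended multilinearly to series. The
  operations of $\A$ commute with substituting for $h$ any series over
  $B$ without constant terms, and the formal partial derivatives
  satisfy $\partial_jf(\xi)=\D f(\xi,\partial_j\xi)$.
\end{Lemma}

\begin{proof}
  The formula is linear in $f$, and gives the right action of
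  identities and projections. There are $n!/n_1!\cdots n_k!$ ordered
  partitions of $\{1,\dots,n\}$ into blocks of sizes $n_1,\dots,n_k$,
  and each partition with $k$ blocks has $k!$ orderings.
  So~\eqref{eq:faa} gives
  \[ (gf)(m+\eta)=\sum_k\tfrac1{k!}g^{(k)}\bigl(fm;(f(m+\eta)-fm)^k\bigr)
     =g(f(m+\eta))\ . \]
  From~\eqref{eq:Dn} we get
  $\D f(m+\eta,\zeta)=\sum_k\frac1{k!}f^{(k+1)}(m;\eta^k,\zeta)$ for
  every series $\zeta$. This is $B[[h]]$-linear in $\zeta$, and for
  $\zeta=\partial_j\eta$ it is $\partial_jf(m+\eta)$. The claim about
  substitution follows from multilinearity.
\end{proof}

\subsection{A field of germs}

Fix a maximal filter $\uu$ of non-empty open subsets of $\R$ which
contains the open neighbourhoods of $0$. By maximality, if finitely
many open sets have a union which is dense in a member of $\uu$, then
one of them is in $\uu$. Let $L$ be the $\R$-algebra of germs along
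$\uu$ of smooth real functions. A smooth function is either
identically zero or nowhere zero on some member of $\uu$, and so $L$
is a field. We write $\iota\in L\setminus\R$ for the germ of the
identity function.

Each bounded germ has a limit along $\uu$, as one sees by covering its
range with finitely many short intervals. For a domain
$U\subseteq\R^n$, let $P(U)\subseteq L^n$ be the set of bounded tuples
whose limit lies in $U$. A smooth map $a\colon U\to U'$ sends
$p\in P(U)$ to a point $a(p)\in P(U')$, and has there the Taylor series
\[ a[p]=\sum_\alpha(\partial^\alpha a)(p)\,h^\alpha/\alpha! \]
with coefficients in $L$.

The next lemma will let us turn $L$-identities into identities with
smooth functions as scalars.

\begin{Lemma}\label{lem:lift}
  Let $B_0\subseteq B$ be finitely generated subalgebras of $L$, and
  represent a finite list of generators of $B_0$ by functions on some
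  $O\in\uu$. There is $u\in O$ such that:
  \begin{enumerate}[(i)]
  \item evaluating the generators at $u$ defines a homomorphism
    $\varepsilon\colon B_0\to\R$;
  \item any homomorphism from $B_0$ to the algebra of germs of smooth
    functions at a point $w$ of a Euclidean space, whose value at $w$
    is $\varepsilon$, extends to $B$.
  \end{enumerate}
  In particular, $B$ admits a homomorphism to $\R$.
\end{Lemma}

\begin{proof}
  Choose a transcendence basis $\tau=(\tau_1,\dots,\tau_k)$ for the
  fraction field of $B$ over that of $B_0$, and a primitive element
  $\theta$ for the remaining finite extension, with minimal polynomial
  $Q$. For a suitable non-zero $s\in B_0[\tau]$, the ring
  $B_1=B_0[\tau][1/s]$ contains the coefficients of $Q$ and the
  inverse of its discriminant, and
  $B\subseteq B_1[\theta]\cong B_1[Z]/(Q)$. The algebra $B_1[\theta]$
  is finitely presented, so representatives of its generators satisfy
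  all their relations on some member of $\uu$ contained in $O$.
  Evaluation at a point $u$ of that set defines
  $\varepsilon\colon B_1[\theta]\to\R$.

  Given a homomorphism as in (ii), send each $\tau_j$ to the constant
  $\varepsilon(\tau_j)$. Then $s$ goes to a germ with value
  $\varepsilon(s)\neq0$, so the homomorphism extends to $B_1$. At $w$,
  the image of $Q$ has the simple real root $\varepsilon(\theta)$. By
  the implicit function theorem this extends to a smooth root, to
  which we send $\theta$.
\end{proof}

\subsection{The ambient functor}
\label{sec:ambient}

Let $M$ be an $L$-model. For a domain $U\subseteq\R^n$, put
\[ \Omega_X(U)=\prod_{p\in P(U)}M_X[[h_1,\dots,h_n]]\ , \]
and write $c[p]$ for the components of a plot $c$. Restriction,
multiplication by smooth functions and the operations of $\A$ are
given by
\[ (c\circ a)[p]=c[a(p)]\bigl(a[p]-a(p)\bigr)\ ,\quad
   (\lambda c)[p]=\lambda[p]\,c[p]\ ,\quad f(c)[p]=f(c[p])\ . \]
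By the chain rule for smooth functions, $\Omega_X$ is a presheaf of
$\OO$-modules. It is a sheaf, since $P$ preserves unions and binary
intersections of open subsets of $U$. By Lemma~\ref{lem:taylor}, each
$\Omega(U)$ is a $C^\infty(U)$-model, and the operations of $\A$
commute with restriction.

We define $\partial_jc$ by differentiating each component formally.
These operators satisfy the usual Leibniz rule for $\lambda c$ and
chain rule for $c\circ a$, and also
$\partial_jf(c)=\D f(c,\partial_jc)$.

\begin{Prop}\label{prop:ambient}
  Each $\Omega_X$ is a Fermat module, and $\Omega\colon\A\to\Ferm$ is
  structure-preserving.
\end{Prop}

\begin{proof}
  Write $h'$ for the formal variable belonging to the last coordinate
  $t$ of $U\times\R$. At $(p,\tau)$, the equation for $\Delta c$ reads
  \begin{equation}\label{eq:Delta}
    (\tau+h')\cdot\Delta c[p,\tau]=c[p,\tau](h,h')-c[p,0](h,0)\ .
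  \end{equation}
  If $\tau\neq0$ then $\tau+h'$ is invertible, as $L$ is a field. If
  $\tau=0$ then the right-hand side is uniquely divisible by $h'$. So
  $\Omega_X$ is Fermat, and $\dot c(u)=(\partial_tc)(u,0)$. Since
  $\partial_tf(x+tv)=\D f(x+tv,v)$, it follows that $\Omega$ preserves
  $\D$. It preserves products and linear structure because each
  $\Omega(U)$ is a model.
\end{proof}

\section{Two diagonal constructions}
\label{sec:diagonal}

Before defining the embedding, we make two choices which anticipate
every smooth map we will later have to deal with. The first is a
family of curves, and will be used to control the smooth functions
which occur in an expression. The second is combinatorial, and will be
used to control the generators which occur.

\subsection{Generic curves}

Call a finite tuple $\mu$ of smooth functions on a non-empty domain
$W$ \emph{stable} if no non-zero element of the algebra
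$\R[\mu]\subseteq C^\infty(W)$ vanishes on a non-empty open set. Any
tuple becomes stable on some non-empty open subset: choose one on
which its ideal of polynomial relations is as large as possible.

Given $m\geqslant2$, let $\R[r]$ be the polynomial algebra on the
coordinates of a sequence of vectors $r_1,r_2,\ldots$ in $\R^m$. For a
subfield $K\subseteq L$, which need not contain $\R$, let $\R[K]$ be
the $\R$-subalgebra it generates.

\begin{Defn}\label{def:generic}
  Let $\mu$ be stable on $W\subseteq\R^m$, and let $K\subseteq L$ be a
  subfield. A smooth curve $\rho\colon\R\to\R^m$ with $\rho(0)\in W$
  and with last coordinate $\bar\rho$ is \emph{generic for $(\mu,K)$}
  if:
  \begin{enumerate}[(G1)]
  \item $\bar\rho$ has everywhere positive derivative;
  \item $\bar\rho(b)\neq\mu_j(\rho(\iota))$ for all $j$ and all
    bounded $b\in K\setminus\{\iota\}$;
  \item the homomorphism $\R[\mu]\otimes\R[r]\otimes\R[K]\to L$ given
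    by $\mu\mapsto\mu(\rho(\iota))$, by $r_k\mapsto\rho^{(k)}(\iota)$
    and by the inclusion of $\R[K]$ is injective.
  \end{enumerate}
\end{Defn}

\begin{Lemma}\label{lem:generic}
  If $K$ is countable, then there is a generic curve for $(\mu,K)$.
\end{Lemma}

\begin{proof}
  The curves satisfying (G1) and $\rho([-1,1])\subseteq W$ form a
  non-empty $G_\delta$ subset of the Fr\'echet space
  $C^\infty(\R,\R^m)$, and so a Baire space. Within it, any
  sufficiently small change to a finite jet of $\rho$ at a point can
  be made by a small perturbation supported in a prescribed
  neighbourhood of that point. We show that (G2) and (G3) hold on
  comeagre sets.

  For (G2), represent $b$ on some $O\in\uu$ within $(-1,1)$ on which
  $b(u)\neq u$. For each rational $u\in O$, the condition
  $\bar\rho(b(u))\neq\mu_j(\rho(u))$ is open, and is dense, since we
  may perturb $\rho$ near $b(u)$ without changing $\rho(u)$. Together
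  these conditions make the two germs different.

  For (G3), note that all the algebras in the tensor product have
  countable dimension. So it is enough to treat
  $F\otimes\mathrm{span}(b_1,\dots,b_l)$, for a fixed
  finite-dimensional $F\subseteq\R[\mu]\otimes\R[r]$ and fixed
  linearly independent $b_j\in L$. Represent the $b_j$ on some
  $O\in\uu$ within $(-1,1)$. For $Q\in F$, let $Q_\rho(u)$ be the
  value of $Q$ at the jet of $\rho$ at $u$. For an open interval
  $O'\subseteq O$ with rational endpoints, consider the linear map
  \[ \Lambda_\rho\colon F^l\to C^\infty(O')\ ,\qquad
     (Q_j)\mapsto\textstyle\sum_jb_j\,(Q_j)_\rho\ . \]
  Its kernel contains the space $Z$ of those $(Q_j)$ with
  $\sum_jb_j(u)Q_j=0$ in $F$ for all $u\in O'$. We claim that the
  kernel equals $Z$ for an open dense set of $\rho$.

  The rank of $\Lambda_\rho$ is detected by evaluation at finitely
  many points, so it is lower semicontinuous in $\rho$, and this gives
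  openness. For density, take $\rho$ of greatest rank in a given
  non-empty open set, and points $u_1,\dots,u_k$ detecting this rank.
  Suppose that $(Q_j)$ is in the kernel but not in $Z$. Then there is
  $u\in O'$, different from the $u_i$, with
  $Q=\sum_jb_j(u)Q_j\neq0$. By stability, $Q$ is non-zero on a dense
  set of jets. So we may perturb $\rho$ near $u$, and away from the
  $u_i$, to make $Q_\rho(u)\neq0$. Evaluation at the $u_i$ is
  unchanged and annihilates $(Q_j)$, whereas evaluation at $u$ no
  longer does. Thus the rank has increased, a contradiction.

  Now let $\rho$ have kernel $Z$ for every $O'$, and suppose that
  $\sum_jb_j\,(Q_j)_\rho$ vanishes on a member of $\uu$ contained in
  $O$. Then $\sum_jb_j(u)Q_j=0$ for every $u$ in that set. Taking
  coordinates in $F$ and using the independence of the $b_j$ in $L$,
  we find that each $Q_j$ is zero.
\end{proof}

\subsection{The pattern}

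A \emph{pattern} consists of a set of real numbers, called
\emph{active}, and for each active $t$, a number $n_t\in\N$ and a
smooth curve $\rho_t\colon\R\to\R^{m_t}$ with $m_t\geqslant2$.

Say that a subfield $K\subseteq L$ is \emph{closed under} a smooth
function $\sigma\colon U\to\R$ if $\sigma(p)\in K$ whenever
$p\in P(U)$ has coordinates in $K$. Given a pattern, a set $\Sigma$ of
smooth functions on domains, and $t\in\R$, we call $K$
\emph{$(\Sigma,t)$-closed} if it is closed under each member of
$\Sigma$, and under the coordinates of $\rho_{t'}$ and of all its
derivatives, for each active $t'\in K\setminus\{t\}$.

\begin{Prop}\label{prop:pattern}
  There is a pattern with the following property. Suppose given a
  countable set $\Sigma$ of smooth functions, a real $\delta>0$,
  integers $n\geqslant0$ and $m\geqslant2$, and a stable tuple $\mu$
  on a domain in $\R^m$. Then there are an active
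  $t\in(-\delta,\delta)$ with $n_t=n$ and $m_t=m$, and a
  $(\Sigma,t)$-closed field $K$ containing $\iota$ and $t$, such that
  $\rho_t$ is generic for $(\mu,K)$.
\end{Prop}

\begin{proof}
  There are $2^{\aleph_0}$ tuples $(\Sigma,\delta,n,m,\mu)$. We deal
  with them in a recursion of length $2^{\aleph_0}$, at each step
  declaring countably many reals to be active or inactive. At any
  step, fewer than $2^{\aleph_0}$ reals have been decided, so we may
  pick an undecided $t\in(-\delta,\delta)$. Let $K$ be the least
  subfield containing $\iota$ and $t$ which is $(\Sigma,t)$-closed for
  the pattern built so far. It is countable. Declare all undecided
  reals in $K\setminus\{t\}$ inactive, which ensures that $K$ stays
  $(\Sigma,t)$-closed. Declare $t$ active, put $n_t=n$ and $m_t=m$,
  and choose $\rho_t$ by Lemma~\ref{lem:generic}. Any reals left
  undecided at the end are inactive.
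\end{proof}

We fix such a pattern.

\subsection{Names and rungs}

Let $\kappa$ be an uncountable strong limit cardinal of countable
cofinality which exceeds the number of maps of $\A$. Then
$\kappa>2^{\aleph_0}$ and $\kappa^{\aleph_0}=2^\kappa$;
see~\cite{Jech} for this and for the $\Delta$-system lemma used below.

An \emph{index} is a tuple $i=(X,d,j,\zeta)$, with $X$ an object of
$\A$, with $d\geqslant1$ and $j\geqslant0$ integers, and with
$\zeta<2^\kappa$. We call $j$ its \emph{level}. We introduce
$2^\kappa$ formal symbols, called \emph{names}, each with a sort and a
domain:
\begin{itemize}
\item for each object $X$, a name $z_X$ of sort $X$ and domain
  $\R^0\times\R$;
\item for each index $i=(X,d,j,\zeta)$, a set of $\kappa^+$
  \emph{probes of index $i$}, of sort $X$ and domain $\R^d\times\R$;
\item for each such index, a set of $2^\kappa$ \emph{ladders of index
  $i$}, of sort $X$ and domain $\R\times\R$.
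\end{itemize}

\begin{Prop}\label{prop:rungs}
  Each ladder $\gamma$ can be given a sequence of distinct probes
  $\gamma(0),\gamma(1),\dots$ of the same index, its \emph{rungs}, so
  that the following holds. Let $i$ be an index, and let $S$ assign to
  each probe $v$ of index $i$ a finite set of names $S(v)$ containing
  $v$. Then there is a ladder $\gamma$ of index $i$ such that, for
  every ladder $\gamma'\neq\gamma$,
  \[ \gamma'(n)\notin S(\gamma(n))
     \quad\text{for all but finitely many $n$.} \]
\end{Prop}

\begin{proof}
  A \emph{scheme} of index $i$ is a set $J$ of $\kappa$ probes of
  index $i$, with pairwise disjoint finite sets of names $s(v)\ni v$
  for $v\in J$. There are at most $(2^\kappa)^\kappa=2^\kappa$ of
  these. So we may attach to each ladder a scheme of the same index,
  in such a way that every scheme is used.

  Well-order the ladders in type $2^\kappa$. For each ladder $\gamma$
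  in turn, with scheme $(J,s)$, we choose rungs in $J$ so that the
  countable set $N_\gamma=\bigcup_ns(\gamma(n))$ has finite
  intersection with each earlier $N_{\gamma'}$. To see that this is
  possible, identify $J$ with the tree of finite sequences in
  $\kappa$. Its $\kappa^{\aleph_0}=2^\kappa$ branches are countably
  infinite subsets of $J$ with pairwise finite intersections. For an
  earlier $\gamma'$, the set $C$ of $v\in J$ for which $s(v)$ meets
  $N_{\gamma'}$ is countable. Branches with infinite intersection with
  $C$ have distinct traces on $C$, so there are at most $2^{\aleph_0}$
  of them. Thus fewer than $2^\kappa$ branches are excluded by all the
  earlier ladders together, and any other branch supplies the rungs.

  Now let $S$ be given. By the $\Delta$-system lemma, there are
  $\kappa^+$ probes $v$ of index $i$ whose sets $S(v)$ meet pairwise
  in the same finite set $S_0$. Choosing $\kappa$ of these probes
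  outside $S_0$, and putting $s(v)=S(v)\setminus S_0$, gives a scheme.
  Let $\gamma$ be a ladder with this scheme. Then
  $S(\gamma(n))\subseteq S_0\cup N_\gamma$ for all $n$. The rungs of
  any other ladder $\gamma'$ are distinct elements of $N_{\gamma'}$,
  so only finitely many lie in $S_0\cup N_\gamma$.
\end{proof}

We fix such a choice of rungs.

\section{Constructing the embedding}
\label{sec:construct}

We now turn each name into a plot of $\Omega$, and define $V$ to be
the subfunctor which these plots generate. We then give two
descriptions of an arbitrary plot of $V$, one valid on a suitable open
set and the other along a single slice.

\subsection{The generating plots}

From now on, $M$ is the free $L$-model on variables $y_{g,q,\alpha}$,
where $g$ is a name, $q\in P(\R^d\times\R)$ is a point of its domain,
and $\alpha\in\N^{d+1}$. The sort of the variable is that of $g$. Let
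$\Omega$ be the functor built from $M$ in Section~\ref{sec:ambient}.

Suppose that for a name $g$, of sort $X$ and domain $\R^d\times\R$, we
have specified \emph{slices} $g^t\in\Omega_X(\R^d)$ for all $t\in\R$.
We then define a plot $g\in\Omega_X(\R^d\times\R)$ by
\begin{equation}\label{eq:sheet}
  g[p,\tau]=
  \begin{cases}
    g^\tau[p]&\text{if $\tau\in\R$;}\\
    \sum_\alpha y_{g,(p,\tau),\alpha}\,h^\alpha/\alpha!&
    \text{if $\tau\notin\R$,}
  \end{cases}
\end{equation}
where in the first case the series does not involve the last formal
variable. Thus $g(u,t)=g^t(u)$ for each fixed real $t$.

The plots \emph{generated} by a set of plots are those obtained from
it by finitely many uses of restriction along smooth maps,
multiplication by smooth functions, operations of $\A$, and the
operators $\Delta$.

\begin{Defn}\label{def:V}
  The slices of each $z_X$ are zero. The remaining slices are
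  specified by recursion on the level $j$. Let $V^{<j}$ consist of the
  plots generated by the $z_X$ and by the probes and ladders of level
  less than $j$. There are at most $2^\kappa$ of them. So for each $X$
  and $d$ we may list $V^{<j}_X(\R^d)$, with repetitions allowed, as a
  family $(x_i)$ indexed by the $i$ of the form $(X,d,j,\zeta)$. For
  such an index $i$:
  \begin{itemize}
  \item the slices of each probe of index $i$ are the countably many
    plots
    \[ x_i(u-a)\qquad\text{and}\qquad z_X(u_1-a_1)
       \qquad(a\in\Q^d)\ , \]
    each of them occurring for a dense set of $t$;
  \item the slices of each ladder $\gamma$ of index $i$ are
    $\gamma^t=\gamma(n_t)\circ\rho_t$ if $t$ is active with $m_t=d+1$,
    and $\gamma^t=0$ otherwise.
  \end{itemize}
  Let $V^\circ=\bigcup_jV^{<j}$, and let $V_X(U)$ consist of the plots
  in $\Omega_X(U)$ whose restriction to some neighbourhood of each
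  point of $U$ lies in $V^\circ$.
\end{Defn}

\begin{Prop}\label{prop:V}
  Each $V_X$ is a Fermat module, and $V\colon\A\to\Ferm$ is
  structure-preserving.
\end{Prop}

\begin{proof}
  Clearly the $V_X$ are subsheaves of $\OO$-modules, closed under the
  operations of $\A$. By Proposition~\ref{prop:ambient} it remains to
  see that $c\in V_X(U\times\R)$ implies $\Delta c\in V_X(U\times\R)$.
  Where $t\neq0$, we have $\Delta c=t^{-1}(c(u,t)-c(u,0))$. Around a
  point $(u,0)$, choose a neighbourhood $U'\times T$ on which $c$ lies
  in $V^\circ$, and a smooth $\sigma\colon\R\to T$ which is the
  identity near $0$. By~\eqref{eq:Delta}, $\Delta c$ agrees near
  $(u,0)$ with $\Delta(c\circ(1_{U'}\times\sigma))$, which lies in
  $V^\circ$.
\end{proof}

\subsection{Plots on an open set}

An \emph{atom} on a domain $W$ is a plot $(\partial^\alpha g)\circ a$
of $\Omega$, where $g$ is a name, and $a$ is a smooth map from $W$ to
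the domain of $g$ whose last coordinate is not constant on any
non-empty open set. A plot on $W$ is \emph{elementary} if it is the
value of a term, with scalars in $C^\infty(W)$, at finitely many
atoms. It then remains elementary on every non-empty open subset of
$W$.

\begin{Lemma}\label{lem:elementary}
  Let $c\in V_X(U)$. For each multi-index $\alpha$ and each smooth
  $a\colon U'\to U$ with $U'$ non-empty, $(\partial^\alpha c)\circ a$
  is elementary on some non-empty open subset of $U'$.
\end{Lemma}

\begin{proof}
  Call a plot of $\Omega$ \emph{tame} if it has the stated property. A
  plot which is locally tame is tame. By shrinking $U'$ repeatedly, we
  can make finitely many plots $(\partial^\alpha c)\circ a$, with $c$
  tame, elementary at once. Hence the chain rule, the Leibniz rule and
  the formula $\partial_jf(c)=\D f(c,\partial_jc)$ show that tame
  plots are closed under restriction, multiplication by smooth
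  functions, and the operations of $\A$.

  Next let $c$ be tame on $U\times\R$, and consider $\Delta c$ and a
  map $a\colon U'\to U\times\R$. If the last coordinate of $a$ is not
  identically zero, then after shrinking $U'$, the map $a$ lands in
  the set $t\neq0$. There $\Delta c=t^{-1}(c(u,t)-c(u,0))$ is tame.
  Otherwise, differentiating the equation which defines $\Delta c$
  gives
  \[ (\partial_u^\alpha\partial_t^k\Delta c)\circ a=
     \tfrac1{k+1}(\partial_u^\alpha\partial_t^{k+1}c)\circ a\ . \]
  So $\Delta c$ is tame.

  Finally, let $g$ be a name whose slices are tame, and let
  $a=(a',a'')$ be a map into its domain. If $a''$ has a constant value
  $t$ on some non-empty open set, then by~\eqref{eq:sheet},
  $(\partial^\alpha g)\circ a$ is there either zero or of the form
  $(\partial^{\alpha'}g^t)\circ a'$. If not, it is an atom. So $g$ is
  tame, and the result follows by induction along
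  Definition~\ref{def:V}.
\end{proof}

There are no atoms on $\R^0$. Taking $U'=\R^0$ and using (M3), we get:

\begin{Cor}\label{cor:real}
  If $c\in V_X(U)$ and $p\in U$ is a real point, then each coefficient
  of $c[p]$ is the value in $M$ of a constant $1\to X$ of $\A$.
\end{Cor}

\subsection{Plots along a slice}

The next lemma says that the curve $\rho_t$ can influence a plot only
through the $t$-slices of finitely many ladders. For a subfield
$K\subseteq L$, a real $t$ and a set $\Gamma$ of ladders, let
$M(K,t,\Gamma)$ be the smallest part of $M$ which is closed under the
operations of $\A$ and under multiplication by $K$, and which
contains:
\begin{enumerate}[(a)]
\item the variables $y_{g,q,\alpha}$ for which $q$ has coordinates in
  $K$;
\item the coefficients of $\gamma^t[b]$, for $\gamma\in\Gamma$ and
  bounded $b\in K$.
\end{enumerate}

\begin{Lemma}\label{lem:slice}
  For each $c\in V^\circ_X(U)$ there are a countable set $\Sigma$ of
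  smooth functions and a finite set $\Gamma$ of ladders with the
  following property. For all $t\in\R$, all $(\Sigma,t)$-closed $K$,
  and all $p\in P(U)$ with coordinates in $K$, the coefficients of
  $c[p]$ lie in $M(K,t,\Gamma)$.
\end{Lemma}

\begin{proof}
  Say in this situation that $(\Sigma,\Gamma)$ \emph{controls} $c$.
  Any larger pair then does so too. If a pair controls $c$, then it
  controls $c\circ a$ and $\lambda c$ once we add to $\Sigma$ the
  coordinates of $a$, the function $\lambda$, and all their partial
  derivatives. No addition is needed when $a$ is a rational
  translation or a coordinate projection. The plots controlled by a
  given pair are closed under the operations of $\A$, by the formula
  of Lemma~\ref{lem:taylor}. They are closed under $\Delta$
  by~\eqref{eq:Delta}, because $K$ is a field.

  It remains to treat the names, by induction on the level. Any pair
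  controls $z_X$. If $(\Sigma,\Gamma)$ controls $x_i$, then
  by~\eqref{eq:sheet} it controls every probe of index $i$. We claim
  that $(\Sigma,\Gamma\cup\{\gamma\})$ then controls the ladder
  $\gamma$ of index $i$. Consider $\gamma[b,\tau]$ with $b,\tau\in K$.
  If $\tau\notin\R$, its coefficients are covered by (a), and if
  $\tau=t$, by (b). If $\tau$ is any other real, then it is either
  zero, or $(\gamma(n_\tau)\circ\rho_\tau)[b]$ with $\tau$ active. In
  the latter case $\rho_\tau[b]$ has coefficients in $K$, since $K$ is
  $(\Sigma,t)$-closed, and the claim follows from the control of the
  probe $\gamma(n_\tau)$.
\end{proof}

\section{The realisation theorem}
\label{sec:main}

We can now prove that $V$ is fully faithful. The method is to compute
the image of one slice of one ladder in two ways, using the two
descriptions just given.

\subsection{Identifying a smooth map}

We need one piece of notation. Given elements $y_\alpha$ of a model,
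for $\alpha\in\N^m$, and vectors of scalars $r_1,r_2,\dots$ of length
$m$, put $r(h)=\sum_{k\geqslant1}r_kh^k/k!$ for a single variable $h$,
and define $(y\ast r)_k$ by
\[ \sum_\alpha y_\alpha\,r(h)^\alpha/\alpha!
   =\sum_{k\geqslant0}(y\ast r)_k\,h^k\ . \]
Thus $(y\ast r)_0=y_0$, and $(y\ast r)_k$ is a finite linear
combination of the $y_\alpha$, whose coefficients are rational
polynomials in $r_1,\dots,r_k$.

\begin{Prop}\label{prop:key}
  Let $\phi\colon V_X\to V_Y$ be a smooth map, and let
  $x\in V^\circ_X(\R^d)$ with $d\geqslant1$. There is $f\in\A(X,Y)$
  with $\phi(x)=f(x)$ and $\phi(z_X)=f(z_X)$.
\end{Prop}

\begin{proof}
  Choose an index $i$ with $x=x_i$, and put $m=d+1$.

  \smallskip
  \emph{Step 1: choosing a ladder and a probe.} For each probe $v$ of
  index $i$, use Lemma~\ref{lem:elementary} to fix an expression for
  $\phi(v)$ in terms of atoms on some non-empty open subset of $\R^m$.
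  Let $S(v)$ consist of $v$ and the names occurring in these atoms,
  and let $\gamma$ be the ladder given by
  Proposition~\ref{prop:rungs}. The plot $\phi(\gamma)$ lies in
  $V^\circ$ on some square $(-\delta,\delta)^2$. Take $\Sigma$ and
  $\Gamma$ for this restriction as in Lemma~\ref{lem:slice}. Since
  $\Gamma$ is finite, there is $n$ such that the probe $v=\gamma(n)$
  satisfies
  \begin{equation}\label{eq:avoid}
    \gamma'(n)\notin S(v)\qquad
    \text{for all $\gamma'\in\Gamma\setminus\{\gamma\}$.}
  \end{equation}

  \smallskip
  \emph{Step 2: choosing a slice.} Write the expression fixed for
  $\phi(v)$ as
  \begin{equation}\label{eq:G}
    \phi(v)=G\bigl(\mu;\ (\partial^\alpha g)\circ a\bigr)
    \qquad\text{on $W\subseteq\R^m$,}
  \end{equation}
  where $G$ is a term whose scalars are among the tuple $\mu$. Enlarge
  $\mu$ so that it contains the coordinates of each map $a$ which
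  occurs, and those of the inclusion $1\colon W\to\R^m$. Then shrink
  $W$ to make $\mu$ stable. Let $\Theta$ be the finite set consisting
  of $(v,1)$ and the pairs $(g,a)$ which occur. By
  Proposition~\ref{prop:pattern}, there are an active
  $t\in(-\delta,\delta)$ with $n_t=n$ and $m_t=m$, and a
  $(\Sigma,t)$-closed $K\ni\iota,t$, such that $\rho=\rho_t$ is
  generic for $(\mu,K)$. Put
  \[ q=\rho(\iota)\in P(W)\qquad\text{and}\qquad
     \hat r_k=\rho^{(k)}(\iota)\quad(k\geqslant1)\ . \]
  For $(g,a)\in\Theta$, the last coordinate of $a$ is a non-constant
  element of $\R[\mu]$. So by (G3), the last coordinate of $a(q)$ is
  not in $\R[K]$. Also by (G3), distinct maps $a$ give distinct points
  $a(q)$. Hence the variables
  \[ y_{g,a(q),\alpha}\qquad\text{for $(g,a)\in\Theta$ and all $\alpha$} \]
  are pairwise distinct. We call them \emph{relevant}, and abbreviate
  $y_{v,q,\alpha}$ to $y_\alpha$. By~\eqref{eq:sheet},
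  $y_{g,a(q),\alpha}$ is the constant term of the atom
  $(\partial^\alpha g)\circ a$ at $q$. So the constant term of
  $\phi(v)[q]$ is $G(\mu(q);\mathbf y)$, where $\mathbf y$ is a list
  of relevant variables.

  \smallskip
  \emph{Step 3: an $L$-identity.} We have $\gamma^t=v\circ\rho$, and
  so by naturality, $\phi(\gamma)(\thg,t)=\phi(v)\circ\rho$. Taking
  constant terms at $\iota$, we see that $G(\mu(q);\mathbf y)$ is the
  constant term of $\phi(\gamma)[\iota,t]$. It therefore lies in
  $M(K,t,\Gamma)$.

  Consider the endomorphism of the free $L$-model $M$ which fixes the
  relevant variables and sends all the others to zero. It fixes
  $G(\mu(q);\mathbf y)$. We compute its effect on the generators of
  $M(K,t,\Gamma)$. Those of type (a) are not relevant, and go to zero.
  Those of type (b) are zero, or are coefficients of
  $(\gamma'(n)\circ\rho)[b]$ for some $\gamma'\in\Gamma$ and bounded
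  $b\in K$. If $b$ is real, these are constants of $\A$ by
  Corollary~\ref{cor:real}. If $b$ is not real, then by (G1) neither
  is $\bar\rho(b)$, and so they are $L$-linear combinations of the
  variables $y_{\gamma'(n),\rho(b),\alpha}$. Such a variable can be
  relevant only if $\gamma'=\gamma$, by~\eqref{eq:avoid}, and
  $b=\iota$, by (G2). In that one case the coefficients are the
  $(y\ast\hat r)_k$, which are fixed, and in all other cases they go
  to zero.

  We conclude that there are $N\geqslant1$, a finite tuple $\ell$ from
  $K$, and a term $H$ with scalars among $\ell$, such that
  \begin{equation}\label{eq:identity}
    G(\mu(q);\mathbf y)=
    H\bigl(\ell;\ (y\ast\hat r)_0,\dots,(y\ast\hat r)_N\bigr)\ .
  \end{equation}
  Since this holds in the free model, it is an $L$-identity.

  \smallskip
  \emph{Step 4: moving the scalars.} By (M2),~\eqref{eq:identity} is a
  $B$-identity for some finitely generated $B\subseteq L$, which we
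  may take to contain
  $B_0=\R[\mu(q),\hat r_1,\dots,\hat r_N,\ell]$. By (G3), we have
  $B_0\cong\R[\mu]\otimes\R[r_1,\dots,r_N]\otimes\R[\ell]$. Take $u$
  and $\varepsilon$ as in Lemma~\ref{lem:lift}, with $\rho(u)\in W$.
  There is then a homomorphism $B_0\to C^\infty(W\times\R^{mN})$
  sending $\mu(q)$ to $\mu$, the $\hat r_k$ to the coordinates on
  $\R^{mN}$, and $\ell$ to the constants $\varepsilon(\ell)$. Its
  value at the point $(\rho(u),\rho'(u),\dots,\rho^{(N)}(u))$ is
  $\varepsilon$, so it extends to $B$ on passing to germs at that
  point. As $B$ is finitely presented, the extension is defined on a
  neighbourhood $W'\times R$ of that point.

  Let $\tilde f\colon X^{N+1}\to Y$ be the map of $\A$ defined, via
  (M3), by the term $H(\varepsilon(\ell);\thg)$. Restricting to
  $W'\times\{r\}$ and using (M1), we obtain for \emph{every} $r\in R$
  the $C^\infty(W')$-identity
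  \begin{equation}\label{eq:moved}
    G(\mu;\mathbf y)=
    \tilde f\bigl((y\ast r)_0,\dots,(y\ast r)_N\bigr)\ .
  \end{equation}

  \smallskip
  \emph{Step 5: removing the derivatives.} Since $m\geqslant2$, we may
  choose $r,r'\in R$ with $r_1$ and $r'_1$ linearly independent. The
  left-hand side of~\eqref{eq:moved} is the same for both. Evaluating
  scalars at a point of $W'$, we see that
  $\tilde f(y\ast r)=\tilde f(y\ast r')$ is an $\R$-identity. The map
  $(h,h')\mapsto r(h)+r'(h')$ is an immersion at the origin. So there
  is a real power series $\chi$ in $m$ variables with $\chi(r(h))=h$
  and $\chi(r'(h))=0$. In the $\R$-model $\A(X^{N+1},\thg)$, give the
  $y_\alpha$ the values for which
  \[ \sum_\alpha y_\alpha h^\alpha/\alpha!=\sum_{k=0}^N\chi^k\,\pi_k\ . \]
  The identity becomes
  $\tilde f(\pi_0,\dots,\pi_N)=\tilde f(\pi_0,0,\dots,0)$. Thus
  $\tilde f=f\pi_0$ for some $f\colon X\to Y$, and~\eqref{eq:moved}
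  reads $G(\mu;\mathbf y)=f(y_0)$.

  \smallskip
  \emph{Step 6: restricting to slices.} Interpret this last identity
  in the $C^\infty(W')$-model $\Omega(W')$, with $y_{g,a(q),\alpha}$
  standing for $(\partial^\alpha g)\circ a$. By~\eqref{eq:G}, it says
  that $\phi(v)=f(v)$ on $W'$. Choose a non-empty open box
  $U\times T\subseteq W'$. Each rational translate of $x$ is the slice
  of $v$ at some point of $T$. So $\phi(x)$ and $f(x)$ agree on every
  rational translate of $U$, and as these cover $\R^d$, they are
  equal. The same argument applies to the plot $z_X(u_1)$, and gives
  $\phi(z_X)=f(z_X)$.
\end{proof}

\subsection{The theorem and its consequences}

\begin{Thm}\label{thm:main}
  For every small $\R$-linear cartesian differential category $\A$,
  the structure-preserving functor $V\colon\A\to\Ferm$ is fully
  faithful.
\end{Thm}

\begin{proof}
  First, $f\in\A(X,Y)$ is determined by $f(z_X)$. Indeed, the constant
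  term of $z_X[\iota]$ is a variable $y$, so if $f(z_X)=f'(z_X)$ then
  $f(y)=f'(y)$ is an $L$-identity. By (M2), Lemma~\ref{lem:lift} and
  (M1), it is an $\R$-identity, and so $f=f'$ by (M3). In particular,
  $V$ is faithful.

  Now let $\phi\colon V_X\to V_Y$ be smooth. By what we have just
  seen, the map $f$ of Proposition~\ref{prop:key} does not depend on
  $x$. Thus $\phi$ and $Vf$ agree on $V^\circ_X(\R^d)$ for all
  $d\geqslant1$. Let $c\in V_X(U)$ with $U\subseteq\R^d$ and
  $d\geqslant1$, and let $u\in U$. Choose a neighbourhood of $u$ on
  which $c$ lies in $V^\circ$, and a smooth map $a$ from $\R^d$ into
  it which is the identity near $u$. Then $c$ agrees near $u$ with
  $c\circ a\in V^\circ_X(\R^d)$, so that $\phi(c)=f(c)$ near $u$, and
  hence everywhere. Finally, a plot on $\R^0$ is a restriction of a
  constant plot on $\R$. So $\phi=Vf$.
\end{proof}

Together with Proposition~\ref{prop:kleisli}, this recovers the
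embedding theorem of~\cite{GL} for the scalars $\R$. Together with
Proposition~\ref{prop:cdc}, it gives:

\begin{Cor}
  Up to structure-preserving equivalence, the small $\R$-linear
  cartesian differential categories are exactly the small full
  subcategories of $\Ferm$ closed under finite products.
\end{Cor}

By a \emph{differential statement} about objects $X_1,\dots,X_n$, we
mean a first-order sentence whose variables range over maps between
finite products of the $X_j$, and whose atomic formulae are equations
between expressions built from composition, the product structure,
linear combinations and $\D$. It is \emph{valid} in a cartesian
differential category if it is true for every choice of the objects
$X_j$.

\begin{Cor}\label{cor:complete}
  A differential statement is valid in $\Ferm$ if and only if it is
  valid in every $\R$-linear cartesian differential category.
\end{Cor}

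\begin{proof}
  The truth of the statement for given objects depends only on the
  small full subcategory of their finite products, and is unchanged by
  a fully faithful structure-preserving functor.
\end{proof}

\section{Spaces with enough points}
\label{sec:points}

The modules $V_X$ typically have non-zero plots which vanish at every
point. In this final section we show that such plots cannot be
avoided, and that for the classical kinds of space, no effective
system of axioms could make Corollary~\ref{cor:complete} true.

\subsection{Diffeological vector spaces}

Call a Fermat module \emph{concrete} if its plots are determined by
their values at points, so that it is a diffeological vector
space~\cite{BH}.

\begin{Prop}\label{prop:concrete}
  There is a small cartesian differential category with no faithful
  structure-preserving functor to concrete Fermat modules.
\end{Prop}

\begin{proof}
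  Take the Fa\`a di Bruno category~\cite{CS,GL} of the category of
  Euclidean spaces and arbitrary functions. Its maps are sequences
  $(f^{(0)},f^{(1)},\dots)$ of functions, with $f^{(k)}$ symmetric and
  multilinear in its last $k$ variables, composed by the higher-order
  chain rule. Sending a smooth function to its sequence of derivatives
  is structure-preserving, so $\R$ is a commutative ring in this
  category. Let $\chi\colon\R\to\R$ be the map for which $\chi^{(0)}$
  is the indicator function of $\R\setminus\{0\}$, and $\chi^{(k)}=0$
  for $k>0$. Then
  \[ \chi(xy)=\chi(x)\chi(y)\ ,\quad\chi(x)^2=\chi(x)\ ,\quad
     \chi(0)=0\ ,\quad\chi(1)=1\ . \]

  Suppose that a structure-preserving functor sends $\R$ to a concrete
  Fermat module $E$. The multiplication of $E$ is its own partial
  derivative in each variable, so it is $\OO$-bilinear by
  Proposition~\ref{prop:cdc}. For real $t\neq0$ the element $t1$ is
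  therefore invertible, so that $\chi(t1)$ is an invertible
  idempotent, and equals $1$. Hence the plot $c(t)=1-\chi(t1)$ is such
  that $t\,c(t)$ vanishes at every point. By concreteness $t\,c(t)=0$,
  and by the uniqueness in Definition~\ref{def:fermat}, $c=0$. But
  $c(0)=1$, so the functor identifies the constants $0$ and $1$.
\end{proof}

\subsection{Topological vector spaces}

A \emph{quasi-identity} is a differential statement, with integer
coefficients, which says that all maps satisfying a certain finite set
of equations satisfy one further equation.

We use the following theorem of Harel~\cite{Harel}. A \emph{tiling
system} is a finite set of tiles, with a distinguished tile $0$, and
with relations specifying which tiles may be horizontally and
vertically adjacent. A tiling of $\N\times\N$ is \emph{recurrent} if
the tile $0$ occupies infinitely many positions $(j,0)$. The set of
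tiling systems admitting a recurrent tiling is $\Sigma^1_1$-complete.

\begin{Thm}\label{thm:hard}
  Let $\C$ be any full subcategory of convenient vector spaces and
  smooth maps which contains $\R$ and is closed under finite products.
  The set of quasi-identities valid in $\C$ is $\Pi^1_1$-hard.
\end{Thm}

\begin{proof}
  From a tiling system we compute a quasi-identity about one object
  $X$, which is valid just when there is no recurrent tiling. Its
  conclusion is $1=0$. Its hypotheses say, first, that a constant $1$
  and a multiplication make $X$ a commutative ring under its given
  addition, and that maps $s,s_1,w\colon X\to X$ satisfy
  \[ s(0)=0\ ,\quad s(x+1)=s(x)s_1(x)\ ,\quad w(0)=1\ ,\quad
     2w(x+1)=w(x)\ . \]
  Write $F\approx F'$ for the equation
  $F-F'=s(x)F_1(x,y)+s(y)F_2(x,y)$, with new variables
  $F_1,F_2\colon X^2\to X$ at each use. The remaining hypotheses
  concern maps $g\colon X^2\to X$ and $e_a\colon X^2\to X$, one for
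  each tile $a$. They are:
  \begin{enumerate}[(i)]
  \item $\sum_ae_a(x,y)\approx1$, and $e_a(x,y)e_b(x,y)\approx0$ for
    $a\neq b$;
  \item $e_a(x,y)e_b(x+1,y)\approx0$ for each forbidden horizontal
    pair $(a,b)$, and $e_a(x,y)e_b(x,y+1)\approx0$ for each forbidden
    vertical pair;
  \item $g(x,0)=0$, $\ g(x,1)\approx1$, and
    $g(x,w(y+1))\approx g(x,w(y))\bigl(1-e_0(x+y,0)\bigr)$.
  \end{enumerate}
  Identify each rational with the corresponding multiple of $1\in X$.
  The hypotheses imply that $s(n)=0$ and $w(n)=2^{-n}$ for $n\in\N$.
  So each relation $\approx$ is an equality on $\N\times\N$, and
  \begin{equation}\label{eq:recurrent}
    g(n,2^{-k})=\prod_{j<k}\bigl(1-e_0(n+j,0)\bigr)
    \qquad\text{for $n,k\in\N$.}
  \end{equation}

  Suppose that there is a recurrent tiling. Take $X=\R$ and
  $w(x)=2^{-x}$, and let $s$ have simple zeros exactly on $\N$; then
  $s_1$ exists. By Hadamard's lemma and a partition of unity, any
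  relation $F\approx F'$ can be satisfied provided that $F=F'$ on
  $\N\times\N$. Let $e_a$ smoothly interpolate the indicator function
  of the positions of the tile $a$. For each $n$, the product
  in~\eqref{eq:recurrent} is zero for large $k$. So a locally finite
  sum of bump functions gives a smooth $g$ which
  satisfies~\eqref{eq:recurrent} and $g(x,0)=0$. The hypotheses now
  hold, while $1\neq0$.

  Conversely, suppose that the hypotheses hold for some $X\in\C$ in
  which $1\neq0$. For each position $(n,k)$, the $e_a(n,k)$ are
  orthogonal idempotents with sum $1$. Let $p\in X$ be any non-zero
  idempotent, and let $n\in\N$. By continuity, $p\,g(n,2^{-k})$ tends
  to $p\,g(n,0)=0$, and so differs from $p$ for some $k$.
  By~\eqref{eq:recurrent}, $p\,e_0(j,0)\neq0$ for some $j\geqslant n$.
  Iterating this, we find $j_1<j_2<\cdots$ such that all finite
  products of the $e_0(j_l,0)$ are non-zero. Choose an ultrafilter
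  containing them in the Boolean algebra of idempotents of $X$. Place
  at $(n,k)$ the unique tile $a$ for which $e_a(n,k)$ is in the
  ultrafilter. By (ii) this is a tiling, and it is recurrent.
\end{proof}

\end{document}
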